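\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\plac}{\mathsf{plac}}
\newcommand{\placn}{\mathsf{plac}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Plactic Monoids of Arbitrary Type]{Tropical Representations and Identities of Plactic Monoids of Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

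\begin{abstract}
We prove that Littelmann's plactic monoid of a symmetrizable Kac--Moody algebra has a faithful representation by tropical matrices if and only if the Weyl group is finite. In that case the matrices are upper triangular and are read off from the fundamental modules of the Langlands dual algebra. It follows that the symplectic, orthogonal and exceptional plactic monoids satisfy non-trivial identities, and that their identities can be checked in polynomial time. We also prove that every faithful tropical representation of the classical plactic monoid of rank $n$ has dimension greater than $2^{n-1}n^{-3/4}$. The $2^n$-dimensional representation of Johnson and Kambites is therefore optimal up to a factor of $2n^{3/4}$.
\end{abstract}

\maketitle

\section{Introduction}

A monoid with no faithful matrix representation over a field may still have one over the tropical semiring $\T$. The bicyclic monoid is the standard example \cite{IM}. Such a representation carries equational information, because the monoid $UT_d(\T)$ of upper triangular tropical matrices satisfies non-trivial identities \cite{Izh14,Okn,Tay}. See \cite{HLV} for a recent survey of identities of triangular matrices.

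The main application of this principle concerns the plactic monoid $\placn$, the monoid of Young tableaux on $n$ letters \cite{Knu,LS}. Identities were first found in rank $3$ \cite{KO}, where a faithful tropical representation was also constructed \cite{CKKMO,Izh19}. Johnson and Kambites \cite{JK} then embedded $\placn$ in $UT_{2^n}(\T)$ for every $n$, and deduced that it satisfies all identities of $UT_{\lfloor n^2/4\rfloor+1}(\T)$. The resulting varieties were studied further by Aird \cite{Aird}.

Several relatives of $\placn$ have since been represented tropically \cite{CJKM}. In particular, Aird and Ribeiro \cite{AR} represented the stylic monoid, a finite quotient of $\placn$ introduced in \cite{AbR}, faithfully in dimension only $n+1$. This raises the question of whether $\placn$ itself needs exponential dimension. Identities cannot decide it, since they do not exclude dimension $\lfloor n^2/4\rfloor+1$.

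A second question is how far the phenomenon extends. The monoid $\placn$ belongs to the Lie algebra $\gl_n$, and Littelmann \cite{Lit95,Lit96} constructed an analogue $\plac(\g)$ for every Lie type. Presentations are known for the symplectic and orthogonal plactic monoids \cite{Lec02,Lec03}, as are complete rewriting systems and biautomatic structures \cite{CGM}. As far as we know, neither a faithful tropical representation nor a non-trivial identity has been found outside type $A$.

In this paper we answer both questions. We show that $\plac(\g)$ has a faithful tropical representation exactly when $\g$ is of finite type (Theorems~\ref{thm:rep} and~\ref{thm:iff}). We also show that the least dimension $d(n)$ of a faithful tropical representation of $\placn$, triangular or not, satisfies
\[
2^{n-1}n^{-3/4}<d(n)<2^n
\]
(Theorem~\ref{thm:lower}). We do not close the remaining polynomial gap.

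The construction builds on ideas from the theory of total positivity. The change of variables in Lemma~\ref{lem:move} is the geometric crystal operator of Berenstein and Kazhdan \cite{BK}. Proposition~\ref{prop:string}, which we reprove, is a form of the trail formulae of Berenstein and Zelevinsky \cite{BZ} and of Biane, Bougerol and O'Connell \cite{BBO}. The valuations that we attach to paths are close in spirit to the cycles of Gaussent and Littelmann \cite{GL}. The trail formulae concern extremal vectors only. What is needed here is that \emph{every} matrix coefficient gives a plactic invariant, so that these invariants can be assembled into a representation. The lower bound is independent of this theory, apart from the known type $A$ case of the construction.

Section~\ref{sec:background} collects what we need on identities, tropical matrices, paths and the dual algebra. Section~\ref{sec:rep} constructs the representation, and Section~\ref{sec:identities} draws the consequences for identities. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:infinite} treats algebras of infinite type.

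\section{Background}\label{sec:background}

We write $\N_0$ for the non-negative integers and $[i,j]$ for $\{i,\dots,j\}$.

\subsection{Identities}

An \emph{identity} is a formal equality $u\approx v$ of non-empty words. It is \emph{non-trivial} if $u\neq v$, and a semigroup \emph{satisfies} it if both sides agree under every substitution of elements for letters. For a fixed semigroup $S$, the problem $\textsc{Check-Id}(S)$ asks whether a given identity holds in $S$.

\subsection{Tropical matrices}

The tropical semiring is $\T=\R\cup\{-\infty\}$ with the operations $\max$ and $+$. The $d\times d$ matrices over $\T$ form a monoid $M_d(\T)$. A \emph{tropical representation} of dimension $d$ is a semigroup morphism into $M_d(\T)$, and it is \emph{faithful} if it is injective. The \emph{support} of a matrix is the Boolean matrix that records its finite entries. Taking supports is a morphism. We use two standard facts about powers \cite{But,DS}.

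\begin{enumerate}[(T1)]
\item If all entries of $A$ are finite, there is a real number $\chi(A)$ such that every entry of $A^t$ is $t\chi(A)+O(1)$.
\item For every $A\in M_d(\T)$ there is $\tau\geq1$ such that, as $t$ runs over the large multiples of $\tau$, each entry of $A^t$ is either constantly $-\infty$ or an affine function of $t$.
\end{enumerate}

\subsection{Paths and plactic monoids}

Let $\g$ be a symmetrizable Kac--Moody algebra. Its weight lattice $X$ is free of finite rank. The simple roots $\alpha_i\in X$, for $i\in I$, are linearly independent, and so are the simple coroots $\alpha_i^\vee\in\operatorname{Hom}(X,\Z)$. Let $W$ be the Weyl group and $X^+$ the set of dominant weights. We say that $\g$ is of \emph{finite type} if $W$ is finite; this covers all reductive Lie algebras.

A \emph{path} is a piecewise linear map $\pi\colon[0,1]\to X\otimes\R$ with $\pi(0)=0$, up to reparametrization. We count $0$ and $1$ among its breakpoints. Paths are multiplied by concatenation, and $[\mu]$ denotes the straight path to $\mu$. A path is \emph{dominant} if it stays in the dominant chamber. Put
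\[
\varepsilon_i(\pi)=-\min_t\pair{\alpha_i^\vee}{\pi(t)}.
\]
Let $\Pi$ be the monoid generated by the Lakshmibai--Seshadri paths of all shapes $\lambda\in X^+$. We need only the following properties \cite{Lit95,Lit96,Lit98}; for the form of \eqref{eq:raise}, see also \cite{BBO}.

\begin{enumerate}[(P1)]
\item $\Pi$ contains $[\mu]$ for all $\mu\in WX^+$. For $\pi\in\Pi$, the number $\varepsilon_i(\pi)$ is an integer. For each integer $0\leq r\leq\varepsilon_i(\pi)$, the $r$-th power of the raising operator gives the path $\tilde e_i^{\,r}\pi\in\Pi$, where, with $\kappa=\varepsilon_i(\pi)-r$,
\begin{equation}\label{eq:raise}
\tilde e_i^{\,r}\pi(t)=\pi(t)-\delta(t)\alpha_i,\qquad
\delta(t)=\min\Bigl\{0,\ \kappa+\min_{s\leq t}\pair{\alpha_i^\vee}{\pi(s)}\Bigr\}.
\end{equation}
We have $\varepsilon_i(\tilde e_i^{\,r}\pi)=\kappa$.
\item Every path in $\Pi$ can be raised to a dominant path. Write $\pi\equiv\pi'$ if the two paths have the same endpoint and some sequence of raising operators applies to both and makes both dominant. This relation is a congruence.
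\item Suppose $W$ is finite, and let $i_1\cdots i_N$ be a reduced word for its longest element $w_0$. Applying $\tilde e_{i_1},\dots,\tilde e_{i_N}$ in turn, each as often as possible, makes any path in $\Pi$ dominant. Every congruence class contains a path with at most $N+1$ straight pieces.
\end{enumerate}

The \emph{plactic monoid of $\g$} is $\plac(\g)=\Pi/{\equiv}$. Its elements correspond to the vertices of the highest weight crystals $B(\lambda)$, $\lambda\in X^+$, and its product is induced by the tensor product of crystals. The monoids of \cite{Lec02,Lec03,CGM} are submonoids of those of types $B$, $C$, $D$ and $G_2$, up to the choice of reading direction.

For $\gl_n$ we take $X=\Z^n$ and $\alpha_i=\alpha_i^\vee=\epsilon_{i+1}-\epsilon_i$. With this choice of sign, the straight paths $[\epsilon_1],\dots,[\epsilon_n]$ generate $\placn$ with the usual Knuth relations. It is the union of the $B(\lambda)$ with $\lambda\in\N_0^n$, and so contains $[v]$ for every $v\in\N_0^n$.

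\subsection{The dual algebra}

Let $\g^\vee$ be the Langlands dual algebra, with simple roots $\alpha_i^\vee$, simple coroots $\alpha_i$ and Chevalley generators $E_i,F_i$. Let $\n$ be the subalgebra generated by the $E_i$. For a linear form $\Lambda$ with all $\pair{\Lambda}{\alpha_i}\in\N_0$, let $V(\Lambda)$ be the irreducible $\g^\vee$-module of \emph{lowest} weight $-\Lambda$. By a \emph{module} we mean a finite tensor product of these. The $E_i$ and $F_i$ act locally nilpotently on a module, and also, from the right, on its graded dual.

We quote two facts for $\g$ of finite type. Let $v$ be a lowest weight vector of $V(\Lambda)$, and $v^*$ the dual weight covector.

\begin{enumerate}[(V1)]
\item If $i_1\cdots i_q$ is a reduced word, the covectors $v^*F_{i_q}^{k_q}\cdots F_{i_1}^{k_1}$, with $k_l\in\N_0$, span $\xi\,U(\n)$. Here $\xi$ is dual to the one-dimensional weight space of weight $-s_{i_1}\cdots s_{i_q}\Lambda$. This is the usual description of a Demazure module \cite[\S3.2]{Kas}.
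\item $V(\Lambda)$ has a basis of weight vectors in which every $E_i$ has non-negative real entries. In simply laced types, the canonical basis has this property \cite[Theorem~22.1.7]{Lus}. In all types the Mirkovi\'c--Vilonen basis has it, since the entries are given by intersection multiplicities \cite[\S4]{BKK}.
\end{enumerate}

\section{Tropical Representations in Finite Type}\label{sec:rep}

We first attach to each path a valuation, and show that it depends only on the plactic class. Up to and including Proposition~\ref{prop:invariant}, the type of $\g$ is arbitrary.

For a weight vector $v$ and a weight covector $\xi$ of a module, let $\phi_{\xi,v}$ be the linear form $Y\mapsto\xi(Yv)$ on $U(\n)$. These forms span an algebra $\cR$, in which $\phi_{\xi,v}\phi_{\xi',v'}=\phi_{\xi\otimes\xi',v\otimes v'}$. We say that $\phi\in\cR$ has \emph{degree at most $M$} if it vanishes on products of more than $M$ generators. The algebra $\cR$ contains the form $\phi_i$ that takes the value $1$ on $E_i$ and $0$ on all other monomials. For a path $\pi$, define
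\begin{equation}\label{eq:nu}
\nu_\pi(\phi)=\min\Bigl\{\sum_{l=1}^m\pair{\alpha_{i_l}^\vee}{\pi(t_l)}\ :\ \phi(E_{i_1}\cdots E_{i_m})\neq0,\ \ 0\leq t_1\leq\dots\leq t_m\leq1\Bigr\},
\end{equation}
with $\nu_\pi(0)=\infty$. Thus $\nu_\pi(\phi_i)=-\varepsilon_i(\pi)$, and $\nu_\pi(\phi+\psi)\geq\min\{\nu_\pi(\phi),\nu_\pi(\psi)\}$. The minimum in \eqref{eq:nu} is attained with every $t_l$ a breakpoint. Indeed, the breakpoints cut the simplex of times into polytopes on which the sum is affine, and the vertices of these polytopes have breakpoints as coordinates.

Put $x_i(u)=\exp(uE_i)$. Given indices $i_1,\dots,i_m$ and indeterminates $u=(u_1,\dots,u_m)$, write
\[
x(u)=x_{i_1}(u_1)\cdots x_{i_m}(u_m).
\]
Then $\phi\mapsto\phi(x(u))$ is an algebra morphism from $\cR$ to $\C[u]$. Assigning real values to the indeterminates defines a \emph{monomial valuation} on $\C(u)$: the value of a polynomial is the least value of a monomial occurring in it.

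A \emph{sample of depth $M$} of $\pi$ is a sequence of pairs $(i_l,t_l)$, with $t_1\leq\dots\leq t_m$, such that the indices placed at each breakpoint contain every word of length $M$ over $I$ as a subsequence.

\begin{lemma}\label{lem:sample}
Take a sample of depth $M$ of $\pi$, and let $\nu$ be the monomial valuation with $\nu(u_l)=\pair{\alpha_{i_l}^\vee}{\pi(t_l)}$. Then $\nu(\phi(x(u)))=\nu_\pi(\phi)$ for all $\phi\in\cR$ of degree at most $M$.
\end{lemma}

\begin{proof}
The monomial $u_1^{k_1}\cdots u_m^{k_m}$ occurs in $\phi(x(u))$ exactly when $\phi(E_{i_1}^{k_1}\cdots E_{i_m}^{k_m})\neq0$. Its value is then one of the sums in \eqref{eq:nu}. Conversely, a minimizer in \eqref{eq:nu} whose times are breakpoints is a subsequence of the sample, and so gives a monomial with the same value.
\end{proof}

Fix $i\in I$ and put $y(c)=\exp(cF_i)$. For a scalar $D$, let $D^{\alpha_i}$ act on vectors of weight $\mu$ as $D^{\pair{\mu}{\alpha_i}}$. With a further indeterminate $c$, define
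\[
D_l=1+c\sum_{k\leq l,\ i_k=i}u_k,\qquad D=D_m,\qquad c'=cD,
\]
\[
u_l'=\begin{cases}u_l/(D_{l-1}D_l)&\text{if }i_l=i,\\ u_lD_l^{-\pair{\alpha_{i_l}^\vee}{\alpha_i}}&\text{if }i_l\neq i.\end{cases}
\]

\begin{lemma}\label{lem:move}
On every module,
\begin{equation}\label{eq:move}
y(c)\,x(u)=x(u')\,y(c')\,D^{-\alpha_i}.
\end{equation}
Moreover $D=1+c'\phi_i(x(u'))$, and every monomial valuation in the variables $(u,c)$ is also a monomial valuation in the variables $(u',c')$.
\end{lemma}

\begin{proof}
The operator $y(c)$ commutes with $x_j(u)$ for $j\neq i$, and a calculation in $SL_2$ gives
\[
y(c)x_i(u)=x_i\Bigl(\frac{u}{1+cu}\Bigr)(1+cu)^{-\alpha_i}\,y\Bigl(\frac{c}{1+cu}\Bigr).
\]
By induction on $l$, it follows that
\[
y(c)\,x_{i_1}(u_1)\cdots x_{i_l}(u_l)=x_{i_1}(u_1')\cdots x_{i_l}(u_l')\,D_l^{-\alpha_i}\,y(c/D_l).
\]
Since $D^{-\alpha_i}y(c/D)=y(cD)D^{-\alpha_i}$, we obtain \eqref{eq:move}.

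For $i_l=i$ we have $cu_l'=1/D_{l-1}-1/D_l$. Summing gives
\[
D/D_l=1+c'\sum_{k>l,\ i_k=i}u_k'.
\]
The case $l=0$ is the formula for $D$. These equalities also express the $D_l$, and hence $u$ and $c$, as subtraction-free rational functions of $(u',c')$. In particular, the latter variables are algebraically independent.

Let $\nu$ be the monomial valuation with a vector of values $w$ on $(u,c)$, and let $w'$ be its vector of values on $(u',c')$. We must show that, for each polynomial $\psi$, the number $\nu(\psi(u',c'))$ is the least value of a monomial of $\psi$. Both quantities are continuous in $w$, so we may assume that the coordinates of $w$ are linearly independent over $\Q$. On subtraction-free functions of $(u,c)$, the valuation $\nu$ turns sums into minima. Hence each coordinate of $w$ is an integer combination of those of $w'$, and the coordinates of $w'$ are independent too. Distinct monomials in $(u',c')$ then have distinct values, and the claim follows.
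\end{proof}

The next lemma says that this change of variables lifts the raising operator.

\begin{lemma}\label{lem:lift}
Let $\pi\in\Pi$, $\pi'=\tilde e_i^{\,r}\pi$ and $\kappa=\varepsilon_i(\pi)-r$. For every $M$ there are indices $i_1,\dots,i_m$ and a valuation $\nu$ on $\C(u,c)$ such that $\nu(D)=-r$ and
\begin{align*}
\nu\Bigl(\sum_j\psi_j(x(u))\,c^j\Bigr)&=\min_j\bigl(\nu_\pi(\psi_j)+j\kappa\bigr),\\
\nu\Bigl(\sum_j\psi_j(x(u'))\,c'^{\,j}\Bigr)&=\min_j\bigl(\nu_{\pi'}(\psi_j)+j(\kappa-r)\bigr)
\end{align*}
for all finite families of $\psi_j\in\cR$ of degree at most $M$.
\end{lemma}

\begin{proof}
Write $h(t)=\pair{\alpha_i^\vee}{\pi(t)}$, and let $\delta$ be as in \eqref{eq:raise}. Choose times $0=\tau_0<\dots<\tau_K=1$ such that $\pi$ and $\delta$ are affine between consecutive times. At each $\tau_k$, place a block consisting of the index $i$ followed by $M$ copies of a list of all indices. This is a sample of $\pi$. Let $\nu$ be the valuation of Lemma~\ref{lem:sample}, extended monomially by $\nu(c)=\kappa$. The first formula follows from that lemma.

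If $l$ lies in the block at $\tau_k$, then $\nu(D_l)=\delta(\tau_k)$. In particular $\nu(D)=-r$ and $\nu(c')=\kappa-r$. Also $\nu(D_0)=0=\delta(0)$. Therefore
\[
\nu(u_l')=\pair{\alpha_{i_l}^\vee}{\pi'(\tau_k)},
\]
unless $l$ is the first position of its block and $k\geq1$. In that case
\[
\nu(u_l')=h(\tau_k)-\delta(\tau_{k-1})-\delta(\tau_k).
\]
If $\delta$ is constant on $[\tau_{k-1},\tau_k]$, this is again $\pair{\alpha_i^\vee}{\pi'(\tau_k)}$. Otherwise $\delta=\kappa+h$ on that interval, and the value is $h(\tau_{k-1})-2\delta(\tau_{k-1})=\pair{\alpha_i^\vee}{\pi'(\tau_{k-1})}$.

So the values $\nu(u_l')$ are those of a sample of $\pi'$ of depth $M$, in which the first term of a block may have moved to the end of the previous block. By Lemma~\ref{lem:move}, $\nu$ is monomial in $(u',c')$. Lemma~\ref{lem:sample} now gives the second formula.
\end{proof}

\begin{proposition}\label{prop:invariant}
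If $\pi_1\equiv\pi_2$, then $\nu_{\pi_1}=\nu_{\pi_2}$.
\end{proposition}

\begin{proof}
If $\pi$ is dominant, then $\nu_\pi(\phi)=0$ for every $\phi\neq0$, as we may take all times to be $0$. By (P2), it therefore suffices to show that $\nu_\pi$ is determined by $i$ and $\nu_{\pi'}$, where $\pi'=\tilde e_i\pi$.

By \eqref{eq:move}, $x(u)=y(-c'/D)\,x(u')\,y(c')\,D^{-\alpha_i}$. So, for $v$ of weight $\mu$,
\[
\phi_{\xi,v}(x(u))=D^{-\pair{\mu}{\alpha_i}}\sum_{j,k}\frac{(-c'/D)^j\,c'^{\,k}}{j!\,k!}\ \phi_{\xi F_i^j,\,F_i^kv}(x(u')),
\]
and the sum is finite. Now substitute $D=1+c'\phi_i(x(u'))$. For each $\phi\in\cR$ we obtain an integer $p$ and elements $\psi_j\in\cR$, depending only on $\phi$ and $i$, with
\[
D^p\,\phi(x(u))=\sum_j\psi_j(x(u'))\,c'^{\,j}
\]
for every sequence of indices. Lemma~\ref{lem:lift}, with $r=1$ and $M$ large, gives
\[
\nu_\pi(\phi)=p+\min_j\bigl(\nu_{\pi'}(\psi_j)+j(\kappa-1)\bigr).
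\]
Finally, $\kappa=\varepsilon_i(\pi')=-\nu_{\pi'}(\phi_i)$.
\end{proof}

For the rest of this section, $\g$ is of finite type. We now show that finitely many values of $\nu_\pi$, together with the endpoint, determine the class of $\pi$.

\begin{proposition}\label{prop:string}
Let $i_1\cdots i_q$ be a reduced word, and let $v\in V(\Lambda)$ and $\xi$ be as in \textup{(V1)}. For $\pi=\pi_0\in\Pi$, define $a_l=\varepsilon_{i_l}(\pi_{l-1})$ and $\pi_l=\tilde e_{i_l}^{\,a_l}\pi_{l-1}$. Then
\[
\nu_\pi(\phi_{\xi,v})=-\pair{\Lambda}{a_1\alpha_{i_1}+\dots+a_q\alpha_{i_q}}.
\]
\end{proposition}

\begin{proof}
Since $y(c')v=v$, equation \eqref{eq:move} gives, for any weight covector $\zeta$,
\[
\sum_k\frac{c^k}{k!}\,\phi_{\zeta F_i^k,\,v}(x(u))=D^{\pair{\Lambda}{\alpha_i}}\phi_{\zeta,v}(x(u')).
\]
Apply Lemma~\ref{lem:lift} to $\pi_{l-1}$, with $i=i_l$ and $r=a_l$, so that $\kappa=0$. We get
\[
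\min_k\nu_{\pi_{l-1}}(\phi_{\zeta F_{i_l}^k,\,v})=\nu_{\pi_l}(\phi_{\zeta,v})-a_l\pair{\Lambda}{\alpha_{i_l}}.
\]
Start from $\nu_{\pi_q}(\phi_{v^*,v})=0$ and use this for $l=q,\dots,1$. By (V1), the right-hand side of the proposition is the minimum of $\nu_\pi(\phi_{\zeta,v})$ over the weight covectors $\zeta\in\xi\,U(\n)$. This minimum is attained at $\zeta=\xi$, because extra generators can be placed at time $0$ in \eqref{eq:nu} at no cost.
\end{proof}

Choose linear forms $\Lambda_j$, for $j\in I$, with $\pair{\Lambda_j}{\alpha_i}=\delta_{ij}$. Let $\mathcal B$ be the disjoint union of bases of the modules $V(\Lambda_j)$ as in (V2). Add $\operatorname{rank}X-|I|$ one-dimensional modules whose weights complete the $\Lambda_j$ to a basis of $\operatorname{Hom}(X,\Q)$. For $b\in\mathcal B$, let $\omega_b$ be minus the weight of $b$.

Draw an arrow $b\to b'$ with label $i$ if $b$ occurs in $E_ib'$. Then $\omega_{b'}=\omega_b+\alpha_i^\vee$, so reachability is a partial order $\leq$ on $\mathcal B$. We list $\mathcal B$ in a compatible total order. For a path $\pi$, define
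\begin{equation}\label{eq:rho}
\rho(\pi)_{b,b'}=\max\sum_{l=0}^m\pair{\omega_{b_l}}{\pi(t_{l+1})-\pi(t_l)},
\end{equation}
where the maximum is over all walks $b=b_0\to\dots\to b_m=b'$ and all times $0=t_0\leq\dots\leq t_{m+1}=1$. The entry is $-\infty$ if there is no walk.

\begin{theorem}\label{thm:rep}
For $\g$ of finite type, $\rho$ induces a faithful representation of $\plac(\g)$ in $UT_d(\T)$, where
\[
d=\sum_{j\in I}\dim V(\Lambda_j)+\operatorname{rank}X-|I|.
\]
\end{theorem}

\begin{proof}
A timed walk along a concatenation $\pi\pi'$ is a timed walk along $\pi$ followed by one along $\pi'$, and their values add. So $\rho$ is a morphism on $\Pi$.

Let $b$ and $b'$ lie in the same module, and let $b^*$ be the dual basis covector. By (V2) there is no cancellation in products of the $E_i$. Hence $b^*(E_{i_1}\cdots E_{i_m}b')\neq0$ if and only if there is a walk from $b$ to $b'$ with labels $i_1,\dots,i_m$. Summation by parts in \eqref{eq:rho} gives
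\begin{equation}\label{eq:entry}
\rho(\pi)_{b,b'}=\pair{\omega_{b'}}{\pi(1)}-\nu_\pi(\phi_{b^*,b'}).
\end{equation}
By Proposition~\ref{prop:invariant}, $\rho$ is constant on plactic classes.

It remains to recover the class of $\pi$ from $\rho(\pi)$. The diagonal entries determine $\pi(1)$. Fix a reduced word $i_1\cdots i_N$ for $w_0$. Extremal weight spaces are one-dimensional, so the vectors $v$ and covectors $\xi$ of Proposition~\ref{prop:string} are multiples of basis vectors and of dual basis covectors. By \eqref{eq:entry}, $\rho(\pi)$ determines $\pair{\Lambda_j}{\sum_{l\leq q}a_l\alpha_{i_l}}$ for all $j$ and $q$, and hence determines $a_1,\dots,a_N$. By (P2) and (P3), these numbers and the endpoint determine the class.
\end{proof}

On a product of straight paths, \eqref{eq:rho} becomes
\begin{equation}\label{eq:straight}
\rho([\mu_1]\cdots[\mu_m])_{b,b'}=\max\Bigl\{\sum_l\pair{\omega_{b_l}}{\mu_l}\ :\ b\leq b_1\leq\dots\leq b_m\leq b'\Bigr\}.
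\end{equation}

For example, take $\g=\mathfrak{sp}_4$. The two fundamental modules of the dual algebra give chains, along which $\omega_b$ takes the values
\[
-\epsilon_1,\ -\epsilon_2,\ 0,\ \epsilon_2,\ \epsilon_1
\qquad\text{and}\qquad
\tfrac{-\epsilon_1-\epsilon_2}{2},\ \tfrac{-\epsilon_1+\epsilon_2}{2},\ \tfrac{\epsilon_1-\epsilon_2}{2},\ \tfrac{\epsilon_1+\epsilon_2}{2}.
\]
So the symplectic plactic monoid of rank $2$ embeds in $UT_5(\T)\times UT_4(\T)$. The generator $[\epsilon_2]$ maps to the pair
\[
\begin{bmatrix}
0&0&0&1&1\\ -\infty&-1&0&1&1\\ -\infty&-\infty&0&1&1\\ -\infty&-\infty&-\infty&1&1\\ -\infty&-\infty&-\infty&-\infty&0
\end{bmatrix},
\qquad
\begin{bmatrix}
-\frac12&\frac12&\frac12&\frac12\\[2pt] -\infty&\frac12&\frac12&\frac12\\[2pt] -\infty&-\infty&-\frac12&\frac12\\[2pt] -\infty&-\infty&-\infty&\frac12
\end{bmatrix}.
\]

For $\gl_n$, the basis $\mathcal B$ consists of the non-empty subsets $R\subseteq[1,n]$, and $\pair{\omega_R}{v}=v(R):=\sum_{i\in R}v_i$. The order is
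\begin{equation}\label{eq:order}
R\leq R'\iff|R|=|R'|\ \text{ and }\ |R\cap[1,m]|\geq|R'\cap[1,m]|\ \text{ for all }m.
\end{equation}
This recovers the representation of \cite{JK}, in dimension $2^n-1$.

\section{Identities and identity checking}\label{sec:identities}

Let $\g$ be of finite type, and let $H(\g)$ be the largest coefficient of a simple root in the sum of all positive roots. Its values are as follows.
\[
\begin{array}{c|ccccccccc}
\text{type}&A_{n-1}&B_n&C_n&D_n&E_6&E_7&E_8&F_4&G_2\\\hline
H(\g)&\lfloor n^2/4\rfloor&n^2&n^2+n-2&n^2-n-2&42&96&270&42&10
\end{array}
\]
The weights of $V(\Lambda_j)$ range from $-\Lambda_j$ to $-w_0\Lambda_j$. The height of $\Lambda_j-w_0\Lambda_j$ is the coefficient of $\alpha_j$ in the sum of the positive roots. So every walk in $\mathcal B$ has at most $H(\g)$ arrows.

\begin{corollary}
The monoid $\plac(\g)$ satisfies every identity of $UT_{H(\g)+1}(\T)$. In particular, it satisfies a non-trivial identity.
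\end{corollary}

\begin{proof}
We use the chain argument of \cite{DJK,JK}. An entry of a product of matrices in the image of $\rho$ is a maximum over weakly increasing sequences in $\mathcal B$. It is therefore the maximum, over chains $\Gamma\subseteq\mathcal B$, of the corresponding entry in the product of the principal submatrices on $\Gamma$. These submatrices are upper triangular of size at most $H(\g)+1$, so the identity holds for each $\Gamma$. Now apply Theorem~\ref{thm:rep}. The last assertion follows from \cite{Izh14,Okn,Tay}.
\end{proof}

The following adapts the polyhedral method that \cite{DJK,JT} use for $UT_d(\T)$.

\begin{corollary}
For each $\g$ of finite type, $\textsc{Check-Id}(\plac(\g))$ is in $\mathsf P$. So is $\textsc{Check-Id}(\placn)$, for each $n$.
\end{corollary}

\begin{proof}
Let $u\approx v$ have length $L$, and let $N$ be the length of $w_0$. Replace each letter by a product of $N+1$ straight paths with indeterminate endpoints. By \eqref{eq:straight}, each finite entry of either side becomes a maximum of linear forms in $O(L)$ unknowns. There are $O(L^{H(\g)})$ forms, since a sequence $b_1\leq b_2\leq\cdots$ increases strictly at most $H(\g)$ times.

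If the two maxima agree as functions for every entry, then the identity holds, by (P3) and Theorem~\ref{thm:rep}. If they differ somewhere, then by continuity and homogeneity they differ at a point with all endpoints in $X$, and the identity fails. Two maxima of linear forms agree if and only if the two sets of forms have the same convex hull. Linear programming decides this in polynomial time.

Finally, $\placn$ and $\plac(\gl_n)$ satisfy the same identities. Indeed, each letter occurs equally often on both sides of any identity of $\placn$, and every element of $\plac(\gl_n)$ is an element of $\placn$ times a power of the central unit $[(1,\dots,1)]$.
\end{proof}

\section{The least dimension of a faithful representation}\label{sec:lower}

Fix $n\geq2$. We shall exhibit about $4^n/n^{3/2}$ families of elements of $\placn$, and show that each family needs its own pair of indices in any faithful representation.

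Let $\one=(1,\dots,1)$ and $z=[\one]$. By \eqref{eq:straight}, $z$ is central and $[v+\one]=[v]z$. For $S\subseteq[2,n-1]$, let $a_S$ and $b_S$ be the indicator vectors of $S\cup\{1\}$ and $S\cup\{n\}$, and put $c_S=a_S+b_S$. We compare subsets by \eqref{eq:order}.

\begin{lemma}\label{lem:relations}
Let $S,U\subseteq[2,n-1]$ and $t\geq1$. The following hold in $\placn$.
\begin{enumerate}[\upshape(i)]
\item $[b_S]^t[a_S]^t=[c_S]^t$.
\item $[a_S]^t[b_S]^t[c_U]^t=[c_S]^t[a_U]^t[b_U]^t$.
\item If $S\not\leq U$, both sides of \textup{(ii)} equal $[c_S]^t[c_U]^t$.
\item If $S\leq U$, then for fixed $T$ the elements $[c_S]^{T-r}[a_S]^r[b_S]^r[c_U]^T$, with $0<r<T$, are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix subsets $P\leq Q$, and write $\ell(v_1,\dots,v_m)$ for the $(P,Q)$ entry of $\rho([v_1]\cdots[v_m])$, given by \eqref{eq:straight}. This entry is homogeneous in the vectors, so we may take $t=1$. The function $\theta(R)=a_S(R)-b_S(R)$ takes values in $\{-1,0,1\}$ and is weakly decreasing for $\leq$. We have
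\begin{equation}\label{eq:theta}
a_S(R_1)+b_S(R_2)=\tfrac12\bigl(c_S(R_1)+c_S(R_2)\bigr)+\tfrac12\bigl(\theta(R_1)-\theta(R_2)\bigr).
\end{equation}
For $R_2\leq R_1$ the last term is at most $0$, and for $R_1=R_2$ it vanishes. So $\ell(b_S,a_S)=\ell(c_S)$, which proves (i).

For (ii) and (iii), we claim that
\begin{equation}\label{eq:gain}
\ell(a_S,b_S,c_U)-\ell(c_S,c_U)=
\begin{cases}1&\text{if }P\leq S\cup\{1\},\ S\leq U,\ U\cup\{n\}\leq Q,\\0&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{eq:theta}, the difference is $0$ or $1$. If the stated condition holds, the sequence $S\cup\{1\}\leq S\cup\{n\}\leq U\cup\{n\}$ has value $4|S|+3$, whereas $\ell(c_S,c_U)\leq4|S|+2$. So the difference is $1$.

Conversely, suppose that it is $1$, and let $R_1\leq R_2\leq R_3$ be optimal for $(a_S,b_S,c_U)$. By \eqref{eq:theta}, $\theta(R_1)=1$ and $\theta(R_2)=-1$, and both $(R_1,R_3)$ and $(R_2,R_3)$ are optimal for $(c_S,c_U)$. Thus $R_1$ contains $1$ but not $n$, while $R_2$ and $R_3$ contain $n$ but not $1$. Moreover, $R_1$ and $R_2$ both maximize $c_S$ among the sets between $R_1$ and $R_2$, and the maximum is odd.

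Suppose that $|R_1\cap[1,m]|=|R_2\cap[1,m]|$ for some $1\leq m<n$. Exchanging the parts of $R_1$ and $R_2$ above $m$ gives two sets between $R_1$ and $R_2$. Their $c_S$-values are even and sum to twice the maximum, which is impossible. Hence
\[
|R_1\cap[1,m]|>|R_2\cap[1,m]|\geq|R_3\cap[1,m]|\qquad(1\leq m<n).
\]
So replacing $1$ in $R_1$ by any $j\notin R_1$ gives a set between $R_1$ and $R_2$, and maximality forces $j\notin S$. Replacing any $i\in R_1$ by $n$ also gives such a set, and forces $i\in S\cup\{1\}$. Therefore $R_1=S\cup\{1\}$. As $R_2$ has the same size and the same $c_S$-value, $R_2=S\cup\{n\}$.

Similarly, $R_3$ maximizes $c_U$ among the sets between $R_1$ and $R_3$. Replacing $n$ by any $j\notin R_3$, or any $i\in R_3$ by $1$, shows that $R_3=U\cup\{n\}$. This proves \eqref{eq:gain}.

Reversing both the alphabet and the order of the factors shows that the right-hand side of \eqref{eq:gain} also equals $\ell(c_S,a_U,b_U)-\ell(c_S,c_U)$. Since $\rho$ is faithful, (ii) and (iii) follow.

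For (iv), take $P=S\cup\{1\}$ and $Q=U\cup\{n\}$. The sequence $P\leq P\leq S\cup\{n\}\leq Q$ maximizes each of the four terms separately. So the $(P,Q)$ entry is $2T(2|S|+1)+r$.
\end{proof}

Now let $\sigma\colon\placn\to M_d(\T)$ be any representation. Choose $e\geq1$ such that the $e$-th power of every $d\times d$ Boolean matrix is idempotent, and let $J$ be the support of $\sigma(z^e)$. The next lemma is what allows us to treat representations that are not triangular.

\begin{lemma}\label{lem:support}
For every $x\in\placn$, the matrix $\sigma((xz)^e)$ has support $J$.
\end{lemma}

\begin{proof}
If $\lambda\in\N_0^n$ is sufficiently dominant, then $[\lambda]x$ is represented by a dominant path, with endpoint $\mu$, say. Let $m$ be a large multiple of $e$. Then $[\lambda]\,x\,[m\one-\mu]$ is represented by a dominant path ending at $m\one$, and so equals $z^m$.

Write $\bar\sigma$ for the support of $\sigma$. The matrix $J$ is idempotent and commutes with every $\bar\sigma(x)$, so $J\bar\sigma(\placn)$ is a finite monoid with identity $J$. We have just seen that each of its elements divides the identity, so it is a group. Hence $(J\bar\sigma(x))^e=J$.
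\end{proof}

Write $i\to j$ if $J_{ij}=1$. This relation is transitive. On the indices with $i\to i$, it is a preorder. Let $(\mathcal Q,\leq)$ be the poset of its equivalence classes; then $|\mathcal Q|\leq d$. For a class $p$, write $i\to p$ if $i\to k$ for $k\in p$, and similarly $p\to j$. If $A$ has support $J$, its diagonal block on $p$ has finite entries. Let $\chi_p(A)$ be the growth rate of this block, as in (T1).

\begin{lemma}\label{lem:asymptotic}
Let $A_1,\dots,A_m$ have support $J$. Then, for all $t_1,\dots,t_m\geq2$,
\[
(A_1^{t_1}\cdots A_m^{t_m})_{ij}=\max\Bigl\{\sum_lt_l\,\chi_{p_l}(A_l)\ :\ i\to p_1\leq\dots\leq p_m\to j\Bigr\}+O(1),
\]
where the error is bounded independently of the $t_l$.
\end{lemma}

\begin{proof}
Let $m=1$. By transitivity, a walk from $i$ to $j$ consists of at most $d$ stretches inside classes, together with at most $d$ other steps. This and (T1) give the upper bound. For the lower bound, step from $i$ into a class, stay there, and step to $j$. A suitable class exists whenever $i\to j$, because $J=J^{d+1}$. The general case follows by maximizing over the intermediate indices.
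\end{proof}

\begin{theorem}\label{thm:lower}
If $\placn$ has a faithful tropical representation of dimension $d$, then
\[
\binom d2\geq\frac1n\binom{2n-2}{n-1}.
\]
Consequently, the least such dimension satisfies $2^{n-1}n^{-3/4}<d(n)<2^n$.
\end{theorem}

\begin{proof}
Let $\sigma$ be faithful, and put
\[
A_S=\sigma\bigl(([a_S]z)^e\bigr),\qquad B_S=\sigma\bigl(([b_S]z)^e\bigr),\qquad C_S=\sigma\bigl(([c_S]z^2)^e\bigr).
\]
By Lemma~\ref{lem:support}, these matrices have support $J$. Since $z$ is central and, by \eqref{eq:straight}, cancellable, they satisfy all four parts of Lemma~\ref{lem:relations}. For $p\leq q$ in $\mathcal Q$, define
\[
L_{p,q}(A_1,\dots,A_m)=\max\Bigl\{\sum_l\chi_{p_l}(A_l)\ :\ p\leq p_1\leq\dots\leq p_m\leq q\Bigr\}.
\]
By Lemma~\ref{lem:asymptotic}, this is the growth rate of the entries of $A_1^t\cdots A_m^t$ in rows from $p$ and columns from $q$. So parts (i)--(iii) of Lemma~\ref{lem:relations} give
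\begin{align}
\chi_p(A_S)+\chi_p(B_S)&=\chi_p(C_S),\label{eq:L1}\\
L_{p,q}(A_S,B_S,C_U)&=L_{p,q}(C_S,A_U,B_U),\label{eq:L2}
\end{align}
and both sides of \eqref{eq:L2} equal $L_{p,q}(C_S,C_U)$ unless $S\leq U$.

Put $G_{p,q}(S)=L_{p,q}(A_S,B_S)-L_{p,q}(C_S)$. Say that $(p,q)$ \emph{detects} $(S,U)$ if the following hold:
\begin{itemize}
\item $L_{p,q}(C_S)=\chi_p(C_S)$ and $L_{p,q}(C_U)=\chi_q(C_U)$;
\item $G_{p,q}(S)>0$ and $G_{p,q}(U)>0$.
\end{itemize}
By \eqref{eq:L1}, this forces $p<q$.

\emph{Every pair $S\leq U$ is detected.} Consider
\[
Y(T,r)=C_S^{T-r}A_S^rB_S^rC_U^T,
\]
where $T$ and $r$ are multiples of a period $\tau$ for which (T2) holds for all four matrices. When $r$ and $T-r$ are large, each finite entry of $Y(T,r)$ is a maximum of finitely many affine functions of $(T,r)$. So, for $r$ large and $T$ large compared with $r$, the $(i,j)$ entry has the form $\mu T+gr+\text{constant}$. By Lemma~\ref{lem:asymptotic}, $(\mu,g)$ is the lexicographically largest of the pairs
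\[
\bigl(\chi_p(C_S)+\chi_q(C_U),\ \ \chi_s(A_S)+\chi_{s'}(B_S)-\chi_p(C_S)\bigr),
\]
taken over $i\to p\leq s\leq s'\leq q\to j$. Taking $s=s'=p$ shows that $g\geq0$, by \eqref{eq:L1}.

If $g=0$ for every finite entry, then $Y(T,r)=Y(T,2r)$ for suitable $T$ and $r$. This contradicts Lemma~\ref{lem:relations}(iv) and faithfulness. So $g>0$ for some entry; let $p\leq s\leq s'\leq q$ attain the maximum there. Maximality of the first coordinate gives $L_{p,q}(C_S)=\chi_p(C_S)$ and $L_{p,q}(C_U)=\chi_q(C_U)$. Then $G_{p,q}(S)\geq g>0$. Equation \eqref{eq:L2} now reads
\[
L_{p,q}(A_S,B_S)+\chi_q(C_U)=\chi_p(C_S)+L_{p,q}(A_U,B_U),
\]
so $G_{p,q}(U)=G_{p,q}(S)>0$.

\emph{No $(p,q)$ detects two different pairs.} Suppose that it detects $(S,U)$ and $(S',U')$. Since $p$ maximizes $\chi(C_S)$ on the interval from $p$ to $q$,
\[
L_{p,q}(C_S,A_{S'},B_{S'})-L_{p,q}(C_S,C_{S'})=G_{p,q}(S')>0.
\]
Hence $S\leq S'$, and by symmetry $S=S'$. Likewise, since $q$ maximizes $\chi(C_{U'})$,
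\[
L_{p,q}(A_U,B_U,C_{U'})-L_{p,q}(C_U,C_{U'})=G_{p,q}(U)>0.
\]
Hence $U\leq U'$, and by symmetry $U=U'$.

It follows that $\binom d2$ is at least the number of pairs $S\leq U$ of subsets of $[2,n-1]$. These are the pairs of non-crossing lattice paths of length $n-2$ with common endpoints, which are counted by the Catalan number $\frac1n\binom{2n-2}{n-1}$. The inequality $\binom{2m}{m}\geq4^m/(2\sqrt m)$ now gives $d^2>4^{n-1}n^{-3/2}$. The upper bound is the representation of Section~\ref{sec:rep}.
\end{proof}

\begin{corollary}
For $\g$ of type $B_n$, $C_n$ or $D_n$, the least dimension of a faithful tropical representation of $\plac(\g)$ is $2^{\Theta(n)}$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:rep} gives dimension $O(4^n)$. For the lower bound, use the standard coordinates, and consider products of the paths $[\epsilon_1],\dots,[\epsilon_n]$. The operators $\tilde e_i$ with $i<n$ preserve this set of paths, and $\varepsilon_n$ vanishes on it. By (P2), two such paths are equivalent for $\g$ if and only if they are equivalent for the Levi subalgebra $\gl_n$. So $\placn$ embeds in $\plac(\g)$, and Theorem~\ref{thm:lower} applies.
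\end{proof}

\section{Plactic monoids of infinite type}\label{sec:infinite}

Finitely generated semigroups of tropical matrices have polynomial growth \cite{dAP}. Indeed, a finite entry of a product of at most $T$ generators is a sum of at most $T$ numbers from a fixed finite set. We show that this rules out every infinite Weyl group.

\begin{proposition}\label{prop:growth}
Suppose $W$ is infinite, and let $\lambda\in X^+$ be regular. The submonoid of $\plac(\g)$ generated by the paths $[s_i\lambda]$, $i\in I$, does not have polynomial growth.
\end{proposition}

\begin{proof}
Fix $m$, and choose a reduced word $i_1\cdots i_m$. For positive integers $t_1,\dots,t_m$, consider
\[
\pi=[s_{i_1}\lambda]^{t_1}\cdots[s_{i_m}\lambda]^{t_m},
\]
with vertices $p_l=\sum_{k\leq l}t_ks_{i_k}\lambda$. We claim that there is a constant $K$ such that the class of $\pi$ determines the $t_l$, among all tuples with $t_{l+1}\geq Kt_l$ for every $l$. There are $\Omega(T^m)$ such tuples with sum at most $T$. As $m$ is arbitrary, the claim implies the proposition.

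Let $\Lambda$ be regular dominant, and let $v_{m+1}=v$ be a lowest weight vector of $V(\Lambda)$. For $l=m,\dots,1$, put $v_l=E_{i_l}^{k_l}v_{l+1}$, where $k_l$ is as large as possible subject to $v_l\neq0$. Since the word is reduced, each $k_l$ is positive and each $v_l$ spans an extremal weight space.

We have $\pair{\alpha_i^\vee}{s_i\lambda}<0$, whereas $\pair{\beta}{s_i\lambda}>0$ for every other positive root $\beta$ of $\g^\vee$. By the Poincar\'e--Birkhoff--Witt theorem, with $E_{i_l}$ acting first, we obtain:

\smallskip
$(*)$ among the non-zero weight vectors in $U(\n)v_{l+1}$, the pairing of the weight with $s_{i_l}\lambda$ is least exactly on the multiples of $v_l$.
\smallskip

Fix $q\leq m$, and let $\psi_q=\phi_{v_q^*,v}$. In \eqref{eq:nu}, place all generators at the vertices $p_0,\dots,p_m$. A competitor is then a sequence of monomials $Y_0,\dots,Y_m$ such that $Y_0\cdots Y_mv$ is a non-zero multiple of $v_q$. If $\mu_l$ denotes the weight of $Y_l\cdots Y_m$, its value is
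\[
\sum_{l=1}^mt_l\pair{\mu_l}{s_{i_l}\lambda}.
\]
There are finitely many competitors, and they do not depend on the $t_l$. So, for $K$ large, an optimal one minimizes the coefficient of $t_m$, then that of $t_{m-1}$, and so on.

By $(*)$, an optimal competitor has $Y_l\cdots Y_mv\in\C v_l$ for $l=m,\dots,q$; each of these choices can be completed to a competitor. The weight of $v_q$ has then been reached, so $Y_l=1$ for $l<q$. Therefore
\[
\nu_\pi(\psi_q)=\sum_{l\geq q}k_l\pair{\alpha_{i_l}^\vee}{p_l}.
\]
By Proposition~\ref{prop:invariant}, the class of $\pi$ determines these numbers, and hence each $\pair{\alpha_{i_l}^\vee}{p_l}$. The latter is a linear form in $t_1,\dots,t_l$ in which $t_l$ has a non-zero coefficient. So we recover $t_1,\dots,t_m$ in turn.
\end{proof}

Combining this with Theorem~\ref{thm:rep} gives the classification.

\begin{theorem}\label{thm:iff}
For a symmetrizable Kac--Moody algebra $\g$, the following are equivalent.
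\begin{enumerate}[\upshape(i)]
\item $\g$ is of finite type.
\item $\plac(\g)$ embeds in $UT_d(\T)$ for some $d$.
\item $\plac(\g)$ embeds in $M_d(\T)$ for some $d$.
\item Every finitely generated submonoid of $\plac(\g)$ has polynomial growth.
\end{enumerate}
\end{theorem}

We do not know whether a plactic monoid of infinite type can satisfy a non-trivial identity.

\end{document}
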